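\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{Proof.}}{$\qed$\par\bigskip}

\begin{document}
\title{A short construction of simple solutions of the Yang--Baxter equation of cardinality $p^n$ and $m^2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Yang--Baxter equation, set-theoretic solution, simple solution, cycle set

\begin{abstract}
A short elementary proof is given of the theorem of Ced\'o and Okni\'nski that provides, for each prime $p$ and each $n>1$, a simple involutive non-degenerate set-theoretic solution of the Yang--Baxter equation with $p^n$ elements. The proof applies to their own solutions and involves no counting and no classification result. It also yields a simple solution of cardinality $m^2n$ for all $m>1$ and $n\geq 1$, which settles a problem left open in their paper.
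\end{abstract}

\section{Introduction and preliminaries}\label{prelim}

The search for set-theoretic solutions of the Yang--Baxter equation goes back to a problem of Drinfeld \cite{drinfeld}. Since the papers of Gateva-Ivanova and Van den Bergh \cite{GIVdB} and of Etingof, Schedler and Soloviev \cite{ESS}, much of this search has concerned the involutive non-degenerate solutions. Among these, the simple ones are the pieces from which the finite indecomposable solutions are obtained by extensions \cite{CCP,V}.

Consider a non-empty set $X$ and a map $r\colon X^2\longrightarrow X^2$, written as $r(x,y)=(\sigma_x(y),\gamma_y(x))$. The pair $(X,r)$ is a set-theoretic solution of the Yang--Baxter equation if
$$(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r)$$
on $X^3$. It is involutive if $r^2=\id$, and non-degenerate if every $\sigma_x$ and every $\gamma_y$ is a permutation of $X$.

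\bigskip
\noindent{\bf Convention.} All solutions of the YBE below are set-theoretic, involutive and non-degenerate.
\bigskip

It is convenient to write $x\cdot y=\sigma_x^{-1}(y)$. A non-degenerate cycle set is a non-empty set $X$ with a binary operation such that the maps $y\mapsto x\cdot y$ and the map $x\mapsto x\cdot x$ are bijective and
\begin{equation}\label{cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)
\end{equation}
for all $x,y,z\in X$. By Rump's correspondence \cite[Propositions 1 and 2]{Rump}, a family of permutations $(\sigma_x)_{x\in X}$ of $X$ defines a solution of the YBE through
\begin{equation}\label{r}
r(x,y)=\bigl(\sigma_x(y),\sigma^{-1}_{\sigma_x(y)}(x)\bigr)
\end{equation}
exactly when $(X,\cdot)$ is a non-degenerate cycle set, and all solutions arise in this way. This dictionary is the only outside result needed for Theorems \ref{general} and \ref{main}.

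The subgroup of $\Sym_X$ generated by the $\sigma_x$ is the permutation group $\mathcal{G}(X,r)$. A homomorphism of solutions $f\colon(X,r)\longrightarrow(Y,s)$ is a map $f\colon X\longrightarrow Y$ with $(f\times f)r=s(f\times f)$, or equivalently, with $f(x\cdot y)=f(x)\cdot f(y)$ for all $x,y\in X$.

\begin{definition}
{\rm (\cite{CO21})} A solution $(X,r)$ of the YBE with $|X|>1$ is called simple if every surjective homomorphism from $(X,r)$ to a solution is either injective or constant.
\end{definition}

Ced\'o and Okni\'nski found simple solutions of every square cardinality $m^2>1$ in \cite[Theorem 4.9]{CO21}. In \cite[Theorem 5.3]{CO24} they obtained the cardinalities $p^2n$, where $n>1$ and the prime $p$ divides $q-1$ for each prime $q$ dividing $n$. Castelli \cite{Cast} characterized finite simple solutions by means of left braces and gave examples with $12$ and $27$ elements. The main result of \cite{CO26}, Theorem 3.2, exhibits a simple solution of cardinality $p^{2k+1}$ for each prime $p$ and each $k\geq1$. Together with the squares, this covers all $p^n$ with $n>1$. The case of an arbitrary cardinality $m^2n$, with $m,n>1$, is stated as open in \cite[Section 1]{CO26}, where it is also explained that the earlier construction proposed in \cite[Theorem 4.12]{CO21} is faulty.

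The proof in \cite{CO26}, the only earlier one known to us, begins by showing that the solution is indecomposable, so that all fibres of an epimorphism have the same size. It then estimates this size, by different arguments for $k=1$ and $k>1$. Finally it excludes an image with $p$ elements by the classification of indecomposable solutions of prime cardinality from \cite{ESS}. We replace all of this by two rules, each of which produces new pairs of elements with equal image from a given pair.

In Section \ref{mixed} these rules are used to prove the simplicity of a family of solutions of cardinality $m^2n$. In Section \ref{pn} the solutions of Ced\'o and Okni\'nski are identified with members of this family by a change of one coordinate, which proves their theorem.

\section{Simple solutions of cardinality $m^2n$}\label{mixed}

The operation below is modelled on those of \cite[Theorems 2.2 and 3.2]{CO26}. Its first and third components are taken from there. In the second we allow a rather arbitrary function of a difference, as is done in \cite[Theorem 4.9]{CO21}. Left multiplication by $(a,b,0)$, as a way of raising the third coordinate, also appears in one case of the proof of \cite[Theorem 3.2]{CO26}.

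Fix integers $m>1$ and $n\geq 1$, and any map $h\colon\Z/(m)\longrightarrow\Z/(n)$ with
$$h(0)=0\qquad\mbox{and}\qquad h(1)=1.$$
The map $h$ need not be additive, so it exists for all $m$ and $n$. On $X=\Z/(m)\times\Z/(n)\times\Z/(m)$ put
\begin{equation}\label{op}
(a,b,c)\cdot(x,y,z)=\bigl(x+c,\ y+h(x-a),\ z+\delta_{(a,b),(x,y)}\bigr),
\end{equation}
where $\delta$ is the Kronecker delta with values in $\Z/(m)$.

\begin{theorem}\label{general}
The operation (\ref{op}) makes $X$ a non-degenerate cycle set, and the corresponding solution $(X,r)$ of the YBE is simple.
\end{theorem}

\begin{proof}
Given $(a,b,c)$, the right-hand side of (\ref{op}) determines in turn $x$, $y$ and $z$, so left multiplications are bijective. The squaring map $(x,y,z)\mapsto(x+z,y,z+1)$ is bijective too. Since $(x,y)\mapsto(x+c,y+h(x-a))$ is injective, it preserves $\delta$, and therefore
\begin{align*}
&\bigl((a,b,c)\cdot(x,y,z)\bigr)\cdot\bigl((a,b,c)\cdot(u,v,w)\bigr)\\
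&\quad=\bigl(u+c+z+\delta_{(a,b),(x,y)},\ v+h(u-a)+h(u-x),\
w+\delta_{(a,b),(u,v)}+\delta_{(x,y),(u,v)}\bigr).
\end{align*}
This is symmetric in $(a,b,c)$ and $(x,y,z)$, which proves (\ref{cycle}).

Let $f$ be a homomorphism from $(X,r)$ to a solution, and write $\alpha\equiv\beta$ if $f(\alpha)=f(\beta)$. A relation $\alpha\equiv\beta$ may be multiplied on either side by any element of $X$. We establish two rules.

\medskip
\noindent (A) {\em If $(a,b,c)\equiv(a',b',c')$ and $(a,b)\neq(a',b')$, then $(a,b,c)\equiv(a,b,c+1)$.}

\smallskip
Put $\beta=(a',\,b'+h(a'-a),\,c')$. Multiplying the given relation on the left by $(a,b,0)$ yields $(a,b,c+1)\equiv\beta$, so it suffices to show that $(a,b,c)\equiv\beta$. If $h(a'-a)=0$, this is the hypothesis. Otherwise $a'\neq a$ and $n>1$, and it follows by multiplying the given relation on the left by $(a,b+1,0)$.

\medskip
\noindent (B) {\em If $(a,b,c)\equiv(a,b,c+t)$, then $(x,y,z)\equiv(x+t,y,z)$ for all $(x,y,z)\in X$.}

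\smallskip
Indeed, write $(x,y,z)=(a,b,c)\cdot\xi$ with $\xi\in X$. Then $(x+t,y,z)=(a,b,c+t)\cdot\xi$.

\medskip
Now assume that $f$ identifies two distinct elements. If they differ only in the third coordinate, then (B) gives two identified elements that differ in the first. So in any case some pair satisfies the hypothesis of (A). By (A), followed by (B) with $t=1$,
$$(x,y,z)\equiv(x+1,y,z)\quad\mbox{for all }(x,y,z)\in X.$$
As $m>1$, rule (A) applies to each of these pairs and gives $(x,y,z)\equiv(x,y,z+1)$. Thus $f(x,y,z)$ depends only on $y$. Finally, multiplying $(0,y,0)\equiv(1,y,0)$ on the left by $(0,0,0)$ gives $(0,y,\delta_{0,y})\equiv(1,y+1,0)$ for every $y$. Hence $f$ is constant.
\end{proof}

\begin{remark}
{\rm For $n=1$ the second coordinate disappears. Up to the sign of the first coordinate, one then obtains the simple solution of cardinality $m^2$ from \cite[Theorem 4.9]{CO21} that is recalled in \cite[Remark 3.1]{CO26}. Some condition on $h$ is needed: for $n>1$, the constant map $h=1$ gives the non-simple solutions of \cite[Theorem 2.2]{CO26}.}
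\end{remark}

Ced\'o and Okni\'nski proved in \cite{CO23} that the cardinality of a simple solution of the YBE cannot be a composite square-free number. By Theorem \ref{general}, this is the only restriction.

\begin{corollary}
An integer $N>1$ is the cardinality of a simple solution of the YBE if and only if $N$ is prime or $N$ is not square-free.
\end{corollary}

\begin{proof}
Necessity is the result of \cite{CO23} just quoted. If $N$ is not square-free, write $N=m^2n$ with $m>1$ and apply Theorem \ref{general}. If $N$ is prime, take the well-known cycle set $\Z/(N)$ with $x\cdot y=y+1$. A homomorphism $f$ with $f(x)=f(x+t)$ for some $x$ and some $t\neq0$ satisfies $f(y)=f(y+t)$ for all $y$, so it is constant.
\end{proof}

\section{Simple solutions of cardinality $p^n$}\label{pn}

Taking $m=p^k$ and $n\in\{1,p\}$ in Theorem \ref{general} already gives simple solutions of cardinalities $p^{2k}$ and $p^{2k+1}$, for every prime $p$ and every $k\geq 1$. It remains to recover the particular solutions of \cite{CO26}.

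Let $\pi\colon\Z/(p^k)\longrightarrow\Z/(p)$ be reduction modulo $p$. On $X=\Z/(p^k)\times\Z/(p)\times\Z/(p^k)$, Ced\'o and Okni\'nski consider the permutations
$$\sigma_{(a,b,c)}(x,y,z)=\bigl(x-c,\ y+\pi(a-x),\ z-\delta_{a,x-c}\,\delta_{b,y+\pi(a-x)}\bigr),$$
whose inverses are given by
$$\sigma^{-1}_{(a,b,c)}(x,y,z)=\bigl(x+c,\ y+\pi(x+c-a),\ z+\delta_{(a,b),(x,y)}\bigr).$$

\begin{theorem}\label{main}
{\rm (\cite[Theorem 3.2]{CO26})} For these permutations, formula (\ref{r}) defines a simple solution $(X,r)$ of the YBE.
\end{theorem}

\begin{proof}
Let $\cdot$ be the operation (\ref{op}) with $m=p^k$, $n=p$ and $h=\pi$. The bijection $\theta(x,y,z)=(x,y-\pi(x),z)$ of $X$ satisfies
$$\theta\bigl(\sigma^{-1}_{(a,b,c)}(x,y,z)\bigr)
=\bigl(x+c,\ y-\pi(a),\ z+\delta_{(a,b),(x,y)}\bigr)
=\theta(a,b,c)\cdot\theta(x,y,z).$$
So $(X,r)$ is isomorphic, via $\theta$, to a simple solution from Theorem \ref{general}.
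\end{proof}

The same description also gives \cite[Proposition 3.3]{CO26}.

\begin{proposition}
For each solution $(X,r)$ of Theorem \ref{general}, the order of $\mathcal{G}(X,r)$ divides $m^{mn+1}n^m$. In particular, the solution of Theorem \ref{main} has a $p$-group as its permutation group.
\end{proposition}

\begin{proof}
The maps $(x,y,z)\mapsto(x+c,\ y+g_1(x),\ z+g_2(x,y))$, with $c\in\Z/(m)$ and arbitrary functions $g_1$ and $g_2$, form a subgroup of $\Sym_X$ of order $m\cdot n^m\cdot m^{mn}$. By (\ref{op}), it contains $\mathcal{G}(X,r)$.
\end{proof}

\end{document}
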